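\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\numberwithin{equation}{section}
\begin{document}

\title[Holonomy groups of general stable bundles]
{Holonomy groups of general stable bundles on surfaces and threefolds}
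\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, modulo scalars, the holonomy group of a general slope stable bundle on a K3, abelian or del Pezzo surface, for every rank $r$ and all Chern classes of non-zero discriminant. The group contains $SL_r$, except for one explicit series of Chern classes, where every stable bundle is symplectic. The same alternative holds for unobstructed bundles on any surface or threefold with $\chi(\cO_X)>0$. Below the exceptional discriminant, every such bundle has holonomy containing $SL_r$. On an arbitrary surface, the general member of every moduli component has holonomy containing $SL_r$ once the discriminant exceeds a constant times $r^2$, and the order $r^2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $X$ be a smooth complex projective variety of dimension $2$ or $3$, polarized by an ample divisor $H$, and put $\chi_X:=\chi(\cO_X)$. By a stable bundle we mean a locally free sheaf which is slope stable with respect to $H$. For a stable bundle $E$ of rank $r\geq 2$, let $\ad(E)$ be the bundle of trace free endomorphisms, and set
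\begin{equation}
\Delta(E):=2rc_2(E)-(r-1)c_1(E)^2,\qquad
\delta(E):=
\begin{cases}
\Delta(E), & \dim X=2,\\
-\frac12 K_X\cdot\Delta(E), & \dim X=3.
\end{cases}
\end{equation}
With this notation the Riemann--Roch formula reads
\begin{equation}\label{eq:RR0}
\chi(\ad(E))=(r^2-1)\chi_X-\delta(E).
\end{equation}
We write $M$ for the moduli space of stable bundles with given rank, determinant and Chern classes. We call $E$ \emph{unobstructed} if $H^i(X,\ad(E))=0$ for $i\geq 2$. In that case $M$ is smooth at $E$, and a \emph{general deformation} of $E$ is a general point of the component through $E$.

Balaji and Koll\'ar [B-K] attached to $E$ a reductive subgroup of $GL(E_x)$, its holonomy group. It is the smallest reductive structure group of $E$, and it governs the decomposition of all tensor powers of $E$. Let $G(E)\subset PGL(E_x)$ be its image. We say that $E$ is \emph{full} if $G(E)=PGL(E_x)$, that is, if the holonomy group contains $SL(E_x)$. Then every non-zero Schur power of $E$ is stable. We say that $E$ is \emph{symplectic} if $r\geq 4$ is even and $G(E)$ is conjugate to $PSp_r$.

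Balaji and Koll\'ar put forward the principle that a general stable bundle is full, and that a smaller group always has a geometric cause [B-K, Principle 3]. They showed that on a simply connected variety, $E$ is full or symplectic if and only if $S^mE$ is stable for some $m\geq 2$ [B-K, Prop. 5]; see [La] for related criteria on arbitrary varieties. To apply such a criterion one must already know that a tensor construction is stable. Balaji [Ba], and Balaji and Parameswaran [B-P] in positive characteristic, proved the existence of bundles with large holonomy on surfaces. Kaid and Kasprowitz [K-K] computed the groups of certain syzygy bundles on $\mathbb P^2$. These works leave open the problem of deciding for which Chern classes the principle is true, even on $\mathbb P^2$ or on a K3 surface. Our first result answers it for unobstructed bundles when $\chi_X>0$.

\begin{thm}\label{thm:A}
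Assume that $\chi_X>0$. Let $E$ be an unobstructed stable bundle of rank $r\geq2$.
\begin{enumerate}
\item[(1)] If $\delta(E)<r(r+1)\chi_X$, then $E$ is full.
\item[(2)] If $\delta(E)=r(r+1)\chi_X$, then $E$ is full or symplectic. In the second case, every unobstructed bundle in the component of $M$ through $E$ is symplectic.
\item[(3)] If $\delta(E)>r(r+1)\chi_X$, then a general deformation of $E$ is full.
\end{enumerate}
\end{thm}

No genericity is required in (1). By \eqref{eq:RR0}, it applies whenever $\ad(E)$ has no cohomology.

\begin{cor}
Let $E$ be a stable spherical bundle on a K3 surface, or a stable exceptional bundle on a del Pezzo surface or a Fano threefold. Then the holonomy group of $E$ contains $SL(E_x)$, and all non-zero Schur powers of $E$ are stable.
\end{cor}

For surfaces we can also treat obstructed components and the case $\chi_X\leq 0$.

\begin{thm}\label{thm:B}
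Let $X$ be a surface.
\begin{enumerate}
\item[(1)] There is a constant $B=B(X,H)\geq 0$, independent of the rank, with the following property. If $\Delta>4B(r^2-1)$, then the bundles which are not full form a closed subset of $M$, whose codimension in every irreducible component is at least $\Delta/4-B(r^2-1)$.
\item[(2)] If $\chi_X\leq 0$ and $E$ is an unobstructed stable bundle with $\Delta(E)>0$, then a general deformation of $E$ is full.
\end{enumerate}
\end{thm}

On the following surfaces all stable bundles are unobstructed, and we obtain a complete classification. The hypothesis covers every polarization of a del Pezzo surface.

\begin{thm}\label{thm:C}
Let $X$ be a surface such that $K_X\cong\cO_X$ or $K_X\cdot H<0$. Fix $r\geq 2$ and Chern classes with $\Delta>0$, and consider the condition
\begin{equation}\label{eq:star}
r\geq 4\text{ is even},\qquad 2c_1\in r\NS(X),\qquad \Delta=r(r+1)\chi_X.
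\end{equation}
If \eqref{eq:star} holds, then every member of $M$ is symplectic. Otherwise the full bundles form a dense open subset of $M$.
\end{thm}

On a K3 surface, the last equation in \eqref{eq:star} says that the Mukai vector satisfies $\langle v^2\rangle=2r$. The exceptions do occur.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item[(1)] On $\mathbb P^2$ there is, up to twists by line bundles, exactly one non-empty moduli space satisfying \eqref{eq:star}. Its invariants are $(r,c_1,c_2)=(4,-2,4)$.
\item[(2)] On a K3 surface with $\NS(X)=\mathbb ZH$ and $H^2\equiv 0 \bmod 4$, there is a non-empty moduli space satisfying \eqref{eq:star} for every even $r\geq 4$.
\end{enumerate}
\end{prop}

By (2), the order $r^2$ of the bound in Theorem \ref{thm:B} (1) cannot be lowered. We make no assertion about obstructed components of small discriminant on other surfaces, or about threefolds with $\chi_X\leq0$.

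\subsection{Outline of the proof}
Put $V:=E_x$, let $\fg\subset\fsl(V)$ be the Lie algebra of $G(E)$, and let $\fm$ be its orthogonal complement. There is a corresponding splitting
\[
\ad(E)=E(\fg)\oplus E(\fm).
\]
At a very general point of any subvariety of $M$, the tangent space lies in $H^1(X,E(\fg))$. So $h^1(E(\fm))$ measures the codimension of the locus where the holonomy is small, and we have to bound it from below. The idea of comparing the numbers of moduli for a group and its subgroups was used by Atiyah, Hitchin and Singer for instantons on $S^4$ [AHS, \S8]. Here the term $\chi_X\dim\fm$ in the Riemann--Roch formula can cancel the contribution of $c_2$, and the point is to find out exactly when it does. We consider two situations.
\begin{enumerate}
\item[A.] $\chi_X>0$ and $E$ is unobstructed.
\item[B.] $X$ is an arbitrary surface.
\end{enumerate}

Case A is treated in section 2. Every direct summand of $\ad(E)$ has non-positive Euler characteristic. We translate this into the statement that a certain Casimir operator $\Omega$ of $\fg$ has all its eigenvalues on $\fsl(V)$ at least $\chi_X$, and we show that
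\[
\delta(E)=\tr_{\End V}(\Omega),\qquad h^1(E(\fm))=\tr_{\fm}(\Omega-\chi_X).
\]
Theorem \ref{thm:A} then rests on the following lemma. We call a representation \emph{standard} if it is the defining representation of $\fsl_n$ or $\fsp_{2n}$, or its dual.

\begin{lem}\label{lem:key}
Let $\fg$ be a simple Lie algebra and $V$ a non-trivial irreducible representation of dimension $r$ which is not standard. Let $\Cas$ be the Casimir operator of $\fg$.
\begin{enumerate}
\item[(1)] $\Cas$ has an eigenvalue $t$ on $\fsl(V)$ such that $\tr_{\End V}(\Cas)>r(r+1)t$.
\item[(2)] $\Cas$ has an eigenvalue on $\fsl(V)/\fg$ which is larger than its eigenvalue on $\fg$.
\end{enumerate}
\end{lem}

Both assertions fail for the defining representation of $\fsp_r$, and this failure produces the exceptional series \eqref{eq:star}.

Case B is treated in section 3. There we prove the inequality $c_2(E(\fm))\geq\Delta(E)/4$ for every stable bundle which is not full, and combine it with a bound for $h^2$ which is linear in the rank. In section 4 we prove Theorem \ref{thm:C} and Proposition \ref{prop:examples}. The Casimir eigenvalues that we need are listed in the Appendix.

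\section{Preliminaries}

\subsection{Notation}
On a simple Lie algebra we use the invariant form for which the highest root $\theta$ has $(\theta,\theta)=2$. The Casimir operator acts on the irreducible module $V_\lambda$ by the scalar
\[
C(\lambda):=(\lambda,\lambda+2\rho).
\]
We write $h$ for the dual Coxeter number, so that $C(\theta)=2h$, and $\lambda^*$ for the highest weight of $V_\lambda^*$. Two non-zero dominant weights have positive inner product. Hence
\begin{equation}\label{eq:super}
C(\lambda+\mu)>C(\lambda)+C(\mu)
\end{equation}
for such weights $\lambda,\mu$.

\subsection{Holonomy groups}
Fix a K\"ahler form in the class of $H$. By the theorem of Donaldson [Do] and Uhlenbeck--Yau [U-Y], a stable bundle $E$ has a Hermite--Einstein metric. The curvature $F$ of the induced $PU(r)$-connection is of type $(1,1)$ and primitive. Let $\Gamma\subset PU(V)$ be the closure of the holonomy group of this connection, and $G\subset PGL(V)$ its complexification. The projective frame bundle of $E$ reduces to a holomorphic principal $G$-bundle $P$. For a $G$-module $W$ we put
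\[
E(W):=P\times_G W.
\]
A $\Gamma$-invariant metric on $W$ makes $E(W)$ a Hermite--Einstein bundle of degree $0$. We use the following standard consequences [Ko, Chapters III and V].
\begin{enumerate}
\item[(a)] Holomorphic sections of $E(W)$ are parallel, so $H^0(X,E(W))=W^G$.
\item[(b)] $E(W)$ is polystable, and it is stable if and only if $W$ is irreducible. Similarly, a Schur power of $E$ is polystable, and it is stable if and only if the preimage of $G$ in $SL(V)$ acts irreducibly on its fibre. In particular this preimage acts irreducibly on $V$.
\end{enumerate}
By (a), the direct summands of $\End(E)^{\otimes m}$ correspond to the $G$-invariant subspaces of $(\End V)^{\otimes m}$. The holonomy group of Balaji and Koll\'ar has the same property [B-K, Thm. 1 and Rem. 2 (5)]. By Chevalley's theorem, an algebraic subgroup of $PGL(V)$ is determined by these subspaces. Thus $G=G(E)$.

The trace form is non-degenerate on $\fg$, since $\fg$ is the complexification of a subalgebra of $\mathfrak{su}(V)$. So $\fsl(V)=\fg\oplus\fm$ is a sum of self-dual $G$-modules, and $E$ is full if and only if $\fm=0$.

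Let $\kappa=1$ if $\dim X=2$ and $\kappa=-K_X/2$ if $\dim X=3$, and set
\[
b(W):=-\int_X\kappa\cdot\ch_2(E(W)).
\]
Then $b(\fsl(V))=b(\End V)=\delta(E)$. If $W$ is a self-dual submodule of $\fsl(V)$, the odd Chern characters of $E(W)$ vanish. Since $E$ is simple, we get
\begin{equation}\label{eq:RR}
H^0(X,E(W))=0,\qquad \chi(E(W))=\chi_X\dim W-b(W).
\end{equation}

\begin{lem}\label{lem:open}
Assume that $\delta(E)\ne0$. Then $E$ is full if and only if $\ad(E)$ is stable. In particular the full bundles form a Zariski open subset of $M$.
\end{lem}
\begin{proof}
If $G$ were finite, $\ad(E)$ would be flat and $\delta(E)=0$. So $\fg$ is a non-zero submodule of $\fsl(V)$, and $\fsl(V)$ is irreducible exactly when $\fg=\fsl(V)$. We conclude by (b) and the openness of stability.
\end{proof}

\subsection{Estimate on loci of constant holonomy}

\begin{lem}\label{lem:tangent}
Let $S\subset M$ be an irreducible locally closed subvariety and $E$ a very general point of $S$. Then
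\[
\dim S\leq h^1(E(\fg)).
\]
In particular, if $S$ is a component of $M$ containing an unobstructed bundle, then $H^1(X,E(\fm))=0$.
\end{lem}
\begin{proof}
After replacing $S$ by an \'etale cover of an open subset, we may assume that $S$ is smooth and carries a family $\mathcal E$ with injective Kodaira--Spencer maps $T_sS\to H^1(X,\ad(\mathcal E_s))$. For each $m$, the function $h^0(\End(\mathcal E_s)^{\otimes m})$ is constant on a dense open subset $S_m$. Take $s\in\bigcap_mS_m$ and $E=\mathcal E_s$. By Grauert's theorem, every section $t$ of $\End(E)^{\otimes m}$ extends to a neighbourhood of $s$. Hence its obstruction class vanishes:
\begin{equation}\label{eq:obs}
\xi\cdot t=0\quad\text{in }H^1(X,\End(E)^{\otimes m})
\end{equation}
for each $\xi$ in the image of $T_sS$.

A reductive subgroup of $PGL(V)$ is the common stabilizer of its invariant vectors in the modules $(\End V)^{\otimes m}$ [De, Prop. 3.1], and finitely many of them suffice. Choose such vectors $t_1,\dots,t_k$ for $G$. The $G$-linear map
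\[
\fsl(V)\longrightarrow\bigoplus_{j=1}^k(\End V)^{\otimes m_j},\qquad a\longmapsto (a\cdot t_j)_j
\]
has kernel $\fg$. It therefore embeds $E(\fm)$ in $\bigoplus_j\End(E)^{\otimes m_j}$ as a direct summand, and so it is injective on $H^1(X,E(\fm))$. By \eqref{eq:obs}, $\xi$ lies in $H^1(X,E(\fg))$. This proves the inequality.

In the situation of the last assertion, $E$ is unobstructed by semicontinuity. So $\dim S=h^1(E(\fg))+h^1(E(\fm))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
Let $V=V_\lambda$. On $V\otimes V^*$ the Casimir operator is the sum of the scalar $2C(\lambda)$ and a trace free operator. Thus
\begin{equation}\label{eq:trace}
\tr_{\End V}(\Cas)=2r^2C(\lambda).
\end{equation}

Proof of (1): Assume first that $C(\lambda)\geq h+1$. We take $t=2h$, the eigenvalue on $\fg$. Since $r>h$ by Lemma \ref{lem:table} (1),
\[
2r^2C(\lambda)\geq 2r^2(h+1)>2r(r+1)h.
\]
By Lemma \ref{lem:table} (2), two cases remain. For the spin representation of $\fso_7$ we have $r=8$ and $C(\lambda)=21/4$. Here $\fsl(V)$ contains the vector representation, on which $t=6$, and $672>72\cdot 6$. For the $7$-dimensional representation of $G_2$ we have $C(\lambda)=4$. Here $\fsl(V)$ contains $V$, on which $t=4$, and $392>56\cdot4$.

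Proof of (2): Lemma \ref{lem:table} (2) gives $C(\lambda)\geq h$ in all cases. The module $\fsl(V)$ contains $V_{\lambda+\lambda^*}$, and by \eqref{eq:super}
\[
C(\lambda+\lambda^*)>2C(\lambda)\geq C(\theta).
\]
In particular this constituent is not $\fg$, so it occurs in $\fsl(V)/\fg$. \qed

\section{Case A}

Throughout this section $\chi_X>0$, and $E$ is an unobstructed stable bundle of rank $r\geq2$.

\subsection{Estimate}
If $W$ is a self-dual submodule of $\fsl(V)$, then $E(W)$ has cohomology only in degree $1$. So \eqref{eq:RR} becomes
\begin{equation}\label{eq:h1}
h^1(E(W))=b(W)-\chi_X\dim W.
\end{equation}
Let $G^0$ be the identity component of $G$. The quotient $p:Y:=P/G^0\to X$ is a finite \'etale cover, and $P$ is a principal $G^0$-bundle over $Y$.

\begin{lem}\label{lem:irred}
The Lie algebra $\fg$ is semisimple and acts irreducibly on $V$.
\end{lem}
\begin{proof}
The centralizer $Z=\fsl(V)^{G^0}$ of $\fg$ is a self-dual $G$-submodule. Since $p^*E(Z)$ is trivial, $b(Z)=0$. Then \eqref{eq:h1} gives $\chi_X\dim Z\leq 0$, so $Z=0$. As $V$ is completely reducible under $\fg$, it is irreducible. The centre of the reductive Lie algebra $\fg$ lies in $Z$, so it vanishes.
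\end{proof}

Accordingly we write $\fg=\fg_1\oplus\dots\oplus\fg_s$ and $V=V_1\otimes\dots\otimes V_s$, where $\fg_j$ is simple and $V_j$ is an irreducible $\fg_j$-module of dimension $r_j\geq 2$. Let $\Cas_j$ be the Casimir operator of $\fg_j$.

\begin{lem}\label{lem:omega}
There are real numbers $a_j$ such that $\Omega:=\sum_ja_j\Cas_j$ has the following properties.
\begin{enumerate}
\item[(1)] Every eigenvalue of $\Omega$ on $\fsl(V)$ is at least $\chi_X$. In particular $a_j>0$ for all $j$.
\item[(2)] $\delta(E)=\tr_{\End V}(\Omega)$ and $h^1(E(\fm))=\tr_\fm(\Omega-\chi_X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a $G$-module. By Chern--Weil theory for the $G^0$-bundle $P\to Y$, the class $\ch_2(p^*E(W))$ depends linearly on the invariant quadratic form
\[
\tr_W(y^2)=\sum_j\frac{\tr_W(\Cas_j)}{\dim\fg_j}\,(y_j,y_j),\qquad y=(y_1,\dots,y_s)\in\fg.
\]
We multiply this class by $-p^*\kappa/\deg p$ and integrate over $Y$. This gives real numbers $a_j$, independent of $W$, such that
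\begin{equation}\label{eq:b}
b(W)=\tr_W(\Omega).
\end{equation}
The group $G/G^0$ permutes the $\Cas_j$. Replacing $\Omega$ by its average does not affect \eqref{eq:b}, so we may assume that $\Omega$ commutes with $G$. Now (2) follows from \eqref{eq:h1} and \eqref{eq:b}.

On $\fsl(V)$ the operator $\Omega$ is diagonalizable with real eigenvalues, and it is symmetric for the trace form. So each eigenspace $W$ is a self-dual $G$-submodule. If $t$ is the eigenvalue, then \eqref{eq:h1} gives $(t-\chi_X)\dim W=h^1(E(W))\geq 0$. Finally, the eigenvalue on $\fg_j$ is a positive multiple of $a_j$. This proves (1).
\end{proof}

\begin{prop}\label{prop:alt}
If $E$ is not full, then one of the following holds.
\begin{enumerate}
\item[(i)] $\delta(E)>r(r+1)\chi_X$ and $H^1(X,E(\fm))\neq0$.
\item[(ii)] $\delta(E)=r(r+1)\chi_X$, $H^1(X,E(\fm))=0$, and $E$ is symplectic.
\end{enumerate}
\end{prop}
\begin{proof}
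By Lemma \ref{lem:omega}, $H^1(X,E(\fm))\neq 0$ if and only if $\Omega$ has an eigenvalue larger than $\chi_X$ on $\fm$. We distinguish three cases.

Case (I): $s\geq2$. The subspace $\fsl(V_j)\subset\fsl(V)$ is killed by $\Cas_i$ for $i\neq j$. So all eigenvalues of $a_j\Cas_j$ on $\fsl(V_j)$ are at least $\chi_X$. Hence
\[
\frac{\delta(E)}{r^2}=\sum_{j=1}^s\frac{\tr_{\End V_j}(a_j\Cas_j)}{r_j^2}
\geq\sum_{j=1}^s\Bigl(1-\frac1{r_j^2}\Bigr)\chi_X\geq\frac32\chi_X.
\]
Since $r\geq4$, this gives $\delta(E)>r(r+1)\chi_X$. The subspace $\fg_1\otimes\fg_2\subset\fsl(V)$ is orthogonal to $\fg$, and the eigenvalue of $\Omega$ on it is at least $2\chi_X$. Thus (i) holds.

Case (II): $s=1$ and $V$ is not standard. Here $\Omega=a_1\Cas_1$ with $a_1>0$. For the eigenvalue $t$ of Lemma \ref{lem:key} (1), we get
\[
\delta(E)>r(r+1)a_1t\geq r(r+1)\chi_X.
\]
By Lemma \ref{lem:key} (2), some eigenvalue of $\Omega$ on $\fm$ exceeds the eigenvalue on $\fg$, which is at least $\chi_X$. Again (i) holds.

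Case (III): $s=1$ and $V$ is standard. Since $E$ is not full, $\fg=\fsp_r$ with $r\geq4$. This algebra has no outer automorphisms, so its normalizer in $PGL(V)$ is $PSp_r$. Hence $E$ is symplectic. The module $\fm$ is the irreducible module $V_{\omega_2}\subset\Lambda^2V$. By the table in the Appendix, $C(\omega_1)=(r+1)/2$ and $C(\omega_2)=r$. From \eqref{eq:trace} we obtain $\delta(E)=a_1r^2(r+1)$. So $\Omega$ acts on $\fm$ by the scalar
\[
a_1r=\frac{\delta(E)}{r(r+1)}.
\]
This scalar is at least $\chi_X$. We are in (i) if it is larger than $\chi_X$, and in (ii) otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Assertion (1) and the first half of (2) are contained in Proposition \ref{prop:alt}.

Suppose that $\delta(E)=r(r+1)\chi_X$ and that $E$ is symplectic. The adjoint bundle of $P$ is $E(\fg)$, and $H^2(X,E(\fg))=0$. So the $PSp_r$-bundle $P$ has a Kuranishi family with smooth base and tangent space $H^1(X,E(\fg))$. Since $H^1(X,E(\fm))=0$, the induced family of $PGL_r$-bundles has bijective Kodaira--Spencer map, and hence it is complete. It follows that for every $E'\in M$ in an analytic neighbourhood of $E$, the projective frame bundle of $E'$ reduces to $PSp_r$. Then $\ad(E')$ is decomposable and $E'$ is not full. By Lemma \ref{lem:open}, the component through $E$ contains no full bundle. Its unobstructed members are symplectic by Proposition \ref{prop:alt}. This proves (2).

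Suppose finally that $\delta(E)>r(r+1)\chi_X$, and let $E'$ be a very general point of the component through $E$. It is unobstructed. Lemma \ref{lem:tangent} excludes alternative (i) of Proposition \ref{prop:alt} for $E'$, and the value of $\delta$ excludes (ii). So $E'$ is full, and (3) follows from Lemma \ref{lem:open}. \qed

\section{Case B}

In this section $X$ is any smooth projective surface, and $E$ is any stable bundle of rank $r\geq 2$. Now $\fg$ may have a centre, and it may act reducibly on $V$.

\subsection{Estimate}

\begin{lem}\label{lem:quarter}
If $E$ is not full, then $b(\fm)\geq\Delta(E)/4$.
\end{lem}
\begin{proof}
For a $G$-module $W$, let $q_W(y):=-\tr_W(y^2)$. This is a non-negative invariant quadratic form on the Lie algebra of $\Gamma$. The curvature $F$ is anti-self-dual. Hence the Chern--Weil formula expresses $b(W)$ as a universal positive constant times
\[
\int_X\sum_{i=1}^3q_W(F_i)\,d\mathrm{vol},
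\]
where the $F_i$ are the components of $F$ in an orthonormal frame of anti-self-dual forms. Since $b(\fg)+b(\fm)=\Delta(E)$, it is enough to show that
\begin{equation}\label{eq:killing}
q_\fg\leq\tfrac34\,q_{\fsl(V)}.
\end{equation}

The centre and the simple ideals of $\fg$ are mutually orthogonal for both forms, and $q_\fg$ vanishes on the centre. On a simple ideal $\fs$ the two forms are proportional. We compute their ratio on the coroot $\theta^\vee$ of the highest root of $\fs$. Its eigenvalues on $V$ are integers, symmetric about $0$, so $I:=\frac12\tr_V((\theta^\vee)^2)$ is a positive integer. We have
\[
\tr_\fs((\ad\theta^\vee)^2)=4h,\qquad \tr_{\fsl(V)}((\ad\theta^\vee)^2)=4rI,
\]
where $h$ is the dual Coxeter number of $\fs$. The ratio is therefore $h/(rI)$. By Lemma \ref{lem:table} (1) we have $h\leq r$, so the ratio is at most $1/2$ if $I\geq2$.

Assume that $I=1$. Then $V=U\oplus V^{\fs}$ for a single non-trivial irreducible $\fs$-module $U=V_\lambda$, and the root vector $e_\theta$ has rank one on $U$. Write $e_\theta=u\otimes\phi\in U\otimes U^*$. The line through $e_\theta$ is stable under a Borel subgroup, so $u$ and $\phi$ are highest weight vectors. Thus $\theta=\lambda+\lambda^*$, and \eqref{eq:super} gives $C(\lambda)<h$. By Lemma \ref{lem:table} (2), $U$ is standard.

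If $\fs=\fsp_{2n}$ with $n\geq 2$, the ratio is at most $(n+1)/(2n)\leq3/4$. Let $\fs=\fsl_n$. The subspace $U$ is an irreducible $\fg$-submodule of $V$. By (b), $V$ is the sum of the translates of $U$ under $G$, so $n$ divides $r$. As $E$ is not full, $n\neq r$, and the ratio is $n/r\leq1/2$. This proves \eqref{eq:killing}.
\end{proof}

For obstructed bundles we need a bound on $h^2$ whose constant does not depend on the rank. It comes from a well known argument of Li [Li].

\begin{lem}\label{lem:h2}
There is a constant $B_0\geq0$, depending only on $(X,H)$, such that
\[
h^2(E(W))\leq B_0\dim W
\]
for every stable bundle $E$ and every $G(E)$-module $W$.
\end{lem}
\begin{proof}
By Serre duality we have to bound the dimension of $\mathcal H:=H^0(X,E(W^*)\otimes K_X)$. The mean curvature of $E(W^*)$ is zero. So the Bochner formula shows that every $\sigma\in\mathcal H$ satisfies
\[
\operatorname{div}\operatorname{grad}|\sigma|^2\geq-c\,|\sigma|^2,
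\]
where $c$ depends only on the K\"ahler metric. By the mean value inequality for subsolutions [G-T, Thm. 9.20], $\sup|\sigma|^2\leq c'\|\sigma\|_{L^2}^2$, where again $c'$ depends only on the metric.

The evaluation map from $\mathcal H$ to the fibre at a point $x$ thus has norm at most $\sqrt{c'}$ and rank at most $\dim W$. For an $L^2$-orthonormal basis $\{\sigma_i\}$ of $\mathcal H$, it follows that $\sum_i|\sigma_i(x)|^2\leq c'\dim W$. Integrating over $X$, we get the lemma with $B_0=c'\operatorname{vol}(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Proof of (1): Put $B:=\max\{B_0,\chi_X\}$, and assume that $\Delta>4B(r^2-1)$. By Lemma \ref{lem:open}, the bundles which are not full form a closed subset. Let $M'$ be an irreducible component of $M$, and $S$ an irreducible component of the intersection of this subset with $M'$. Deformation theory [H-L, \S4.5] gives
\[
\dim M'\geq\Delta-(r^2-1)\chi_X.
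\]
For a very general $E\in S$, Lemma \ref{lem:tangent}, formula \eqref{eq:RR} and Lemma \ref{lem:h2} give
\[
\dim S\leq h^1(E(\fg))\leq b(\fg)+(B_0-\chi_X)\dim\fg.
\]
We subtract and apply Lemma \ref{lem:quarter}:
\[
\dim M'-\dim S\geq b(\fm)-\chi_X\dim\fm-B_0\dim\fg\geq\frac{\Delta}{4}-B(r^2-1).
\]

Proof of (2): We may replace $E$ by a very general point of its component. Then $H^1(X,E(\fm))=0$ by Lemma \ref{lem:tangent}. If $E$ were not full, \eqref{eq:RR} and Lemma \ref{lem:quarter} would give
\[
h^1(E(\fm))=b(\fm)-\chi_X\dim\fm\geq\Delta(E)/4>0.
\]
So $E$ is full, and we conclude by Lemma \ref{lem:open}. \qed

\section{Symplectic components}

\subsection{Proof of Theorem \ref{thm:C}}
Let $E\in M$. The space $H^2(X,\ad(E))$ is dual to $H^0(X,\ad(E)\otimes K_X)$, which vanishes under either hypothesis on $K_X$. So $E$ is unobstructed.

If $\chi_X\leq0$, then \eqref{eq:star} fails because $\Delta>0$, and the assertion is Theorem \ref{thm:B} (2). We therefore assume that $\chi_X>0$.

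Suppose that some $E\in M$ is symplectic. The $G$-invariant line in $\Lambda^2V$ defines a line subbundle $N\subset\Lambda^2E$, and hence an isomorphism $E^*\otimes N\cong E$. So $2c_1=rc_1(N)$, and the first two conditions of \eqref{eq:star} hold. Consequently, if \eqref{eq:star} fails, then the symplectic case of Theorem \ref{thm:A} (2) does not arise. By Theorem \ref{thm:A} and Lemma \ref{lem:open}, the full bundles are then open and dense.

Conversely, assume \eqref{eq:star}, and choose a line bundle $N$ with $2c_1=rc_1(N)$. Let $E\in M$. The bundle $A:=\Lambda^2E\otimes N^{-1}$ is polystable, and it has
\[
c_1(A)=0,\qquad c_2(A)=\frac{(r-2)\Delta}{2r}.
\]
Therefore
\[
\chi(A)=\frac{r(r-1)}2\chi_X-\frac{(r-2)(r+1)}2\chi_X=\chi_X>0.
\]
So $H^0(X,A)\neq0$ or $H^0(X,A^*\otimes K_X)\neq0$. If $K_X\cdot H<0$, the second space vanishes. Under either hypothesis we thus obtain a non-zero skew-symmetric homomorphism between $E^*\otimes N$ and $E$, in one direction or the other. These are stable bundles of the same slope, so it is an isomorphism. Its adjoint involution splits $\ad(E)$ into summands of ranks $r(r+1)/2$ and $r(r-1)/2-1>0$. Hence $E$ is not full, and it is symplectic by Theorem \ref{thm:A} (2). \qed

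\subsection{Proof of Proposition \ref{prop:examples}}

\subsubsection{The projective plane}
Let $E$ be a stable bundle on $\mathbb P^2$ satisfying \eqref{eq:star}. After a twist, $c_1=0$ or $c_1=-r/2$. If $c_1=0$, then $c_2=(r+1)/2$ is not an integer. So $c_1=-r/2$.

The bundle $T:=\Omega^1_{\mathbb P^2}(1)$ is stable of rank $2$, has $\Delta(T)=3$, and has the same slope as $E$. Hence $\Hom(T,E)=\Ext^2(T,E)=0$, and
\[
0\geq\chi(T,E)=2r\Bigl(1-\frac38-\frac{r+1}{2r}\Bigr)=\frac r4-1.
\]
It follows that $(r,c_1,c_2)=(4,-2,4)$.

It remains to exhibit a stable bundle with these invariants. The syzygy bundle of five general quadrics is a known example, and its self-duality also follows from the Pfaffian structure theorem [B-E]. We include a proof of its stability. Regard a non-degenerate symmetric form $q$ on $H^0(\cO(1))$ as a linear form on $H^0(\cO(2))$, and let $Q$ be its kernel. The system $Q$ has no base point, since $q$ does not have rank one. The bundle
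\[
E:=\ker\bigl(Q\otimes\cO\to\cO(2)\bigr)
\]
has the required invariants, and $H^0(E)=0$.

Let $E'\subset E$ be a saturated subsheaf of rank $k\in\{1,2,3\}$ with $c_1(E')\geq-k/2$. It is saturated in $Q\otimes\cO$. So it defines a rational map to the Grassmannian of $k$-planes in $Q$, whose Pl\"ucker coordinates have degree $-c_1(E')\leq1$. A constant map would give sections of $E$. Hence $c_1(E')=-1$ and $k\geq2$, and the closure of the image is a linear subspace of the Grassmannian.

The $k$-planes in such a subspace either contain a common $(k-1)$-plane or lie in a common $(k+1)$-plane $Q'$. The first possibility again gives sections of $E$. In the second, $E'=\ker(Q'\otimes\cO\to\cO(2))$, and $c_1(E')=-1$ forces the members of $Q'$ to have a common linear factor $\ell$. As $\dim Q'\geq3$, we get $\ell\cdot H^0(\cO(1))\subset Q$. This contradicts the non-degeneracy of $q$. So $E$ is stable. \qed

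\subsubsection{K3 surfaces}
We use the following existence theorem of Yoshioka [Y, Thm. 0.1 and Rem. 2.2]. Let $v=(lr_0,l\xi,a)$ be a primitive Mukai vector with $l,r_0>0$, such that $(r_0,\xi)\in\mathbb Z\oplus\NS(X)$ is primitive and $2r_0$ does not divide $\xi^2+2$. If $\langle v^2\rangle\geq0$, then for a general polarization there is a slope stable vector bundle with Mukai vector $v$.

When the Picard number is one, every polarization is general. For $r=2l$ we take
\[
v=\bigl(2l,\ lH,\ lH^2/4-1\bigr).
\]
The last entry is prime to $l$, and $4$ does not divide $H^2+2$. Moreover $\langle v^2\rangle=2r$. So the theorem applies. We have $2c_1=rH$ and $\Delta=\langle v^2\rangle+2r^2=2r(r+1)$, which is \eqref{eq:star}. \qed

\begin{rem}
In dimension four, even exceptional bundles need not be full. On $\mathbb P^2\times\mathbb P^2$, the bundle $E=T_{\mathbb P^2}\boxtimes T_{\mathbb P^2}$ is stable and $\ad(E)$ has no cohomology, but $G(E)=PGL_2\times PGL_2$.
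\end{rem}

\section{Appendix}

We collect here the numerical facts about simple Lie algebras used above. For the weights and dimensions we refer to the tables in [Bo].

\begin{lem}\label{lem:table}
Let $V_\lambda$ be a non-trivial irreducible representation of a simple Lie algebra with dual Coxeter number $h$.
\begin{enumerate}
\item[(1)] $\dim V_\lambda\geq h$, and the inequality is strict if $V_\lambda$ is not standard.
\item[(2)] If $V_\lambda$ is not standard, then $C(\lambda)\geq h+1$, with two exceptions. They are the spin representation of $\fso_7$, where $(C(\lambda),h)=(21/4,5)$, and the $7$-dimensional representation of $G_2$, where $(C(\lambda),h)=(4,4)$.
\end{enumerate}
\end{lem}
\begin{proof}
In the following table, $d$ is the smallest dimension of a non-trivial representation. For the classical algebras and $G_2$, the last column gives $C$ on all fundamental weights. For the remaining algebras it gives the minimum of $C$ on non-zero dominant weights. Since $C$ increases with the dominance order, this minimum is attained at a minuscule weight or at the dominant short root.
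\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
\fg & h & d & C\\ \hline
\fsl_n,\ n\geq2 & n & n & C(\omega_k)=k(n-k)(n+1)/n\\
\fsp_{2n},\ n\geq2 & n+1 & 2n & C(\omega_k)=k(2n+2-k)/2\\
\fso_N,\ N\geq7 & N-2 & N & k(N-k)\text{ on }\Lambda^k,\quad N(N-1)/8\text{ on spinors}\\
G_2 & 4 & 7 & 4,\ 8\\
F_4 & 9 & 26 & 12\\
E_6 & 12 & 27 & 52/3\\
E_7 & 18 & 56 & 57/2\\
E_8 & 30 & 248 & 60
\end{array}
\]
Assertion (1) follows, because the irreducible $n$-dimensional representations of $\fsl_n$ are standard. Assertion (2) is clear for $F_4$, $E_6$, $E_7$ and $E_8$.

In the first four rows, twice the smallest entry is at least $h+1$. By \eqref{eq:super}, this settles (2) for weights which are not fundamental. For fundamental weights we argue as follows.

For $\fsl_n$ and $2\leq k\leq n-2$, we have $k(n-k)\geq n$, so $C(\omega_k)\geq n+1$. For $\fsp_{2n}$ and $2\leq k\leq n$, we have $C(\omega_k)\geq2n\geq n+2$. For $\fso_N$ we have $k(N-k)\geq N-1$, and $N(N-1)/8\geq N-1$ as soon as $N\geq8$. For $G_2$ we have $8\geq5$. Only the two stated exceptions are left.
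\end{proof}

\end{document}
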